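# Moments of last exit times for stable and semi-stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sato and Watanabe studied the problem of deciding which moments of the last exit time from a ball are finite for a transient $\alpha$-semi-stable process in $\mathbb R^d$. Their solution leaves out one family of processes, with $d\ge2$, $1\le\alpha<2$ and a nonzero drift parameter. We give necessary and sufficient conditions that cover this family, with no regularity assumption on the Lévy measure. For $\alpha=1$, either all moments are finite or exactly those of order at most $d-1$ are. For stable processes with $1<\alpha<2$, the condition is the convergence of one explicit integral involving $d$ jumps. For semi-stable processes the number of jumps cannot be bounded, and the answer can depend on arithmetic properties of the jumps. The stable case rests on a two-sided estimate valid for every nondegenerate non-Gaussian stable density. The same estimate characterizes the finite conditional moments of stable vectors.

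## 1. Introduction

We begin with the problem and what is known about it, and then describe the results and the organization of the paper.

Let $X=(X_t)_{t\ge0}$ be a transient Lévy process in $\mathbb R^d$. For $\rho>0$, set
$$
L_\rho=\sup\{t\ge0:|X_t|<\rho\},\qquad \mathfrak T=\{\eta\ge0:EL_\rho^\eta<\infty\}.
\tag{1.1}
$$
The interval $\mathfrak T$ does not depend on $\rho$ (Sato and Watanabe [8]). It measures the degree of transience: in particular, $X$ is strongly transient exactly when $1\in\mathfrak T$. Takeuchi [10] showed that $\mathfrak T=[0,d/\alpha-1)$ for rotation invariant $\alpha$-stable processes, and Hawkes [3] gave a criterion for symmetric Lévy processes.

Sato and Watanabe [9] took up the problem of determining $\mathfrak T$ for all nondegenerate $\alpha$-semi-stable processes. Such a process has a drift parameter $\tau\in\mathbb R^d$, which vanishes exactly in the strictly semi-stable case. They found $\mathfrak T$ when $d=1$, when $\alpha<1$, and when $\tau=0$. Among non-Gaussian processes, this leaves
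$$
d\ge2,\qquad 1\le\alpha<2,\qquad \tau\ne0.
\tag{1.2}
$$
Under (1.2), a late return to the origin requires a large deviation in the direction
$$
\theta=-\tau/|\tau|.
$$
Two extreme situations are solved in [9]. In the first, the Lévy measure charges the ray through $\theta$, so that one jump brings the process back. In the second, $\theta$ lies outside the closed convex cone generated by the jumps, and all moments are finite.

Between these extremes, one needs to know how the density of $X_1$ decays along a ray. Even for stable laws, this decay depends delicately on the spectral measure, as was observed by Pruitt and Taylor [5]. Hiraba [4] treated spectral measures with finite support. Watanabe [12] related the decay to dimensions of the spectral measure, obtained its order for classes of absolutely continuous, finitely supported and mixed spectral measures, and applied these results to last exit times. As far as we know, no criterion was available for an arbitrary spectral measure.

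We obtain the following answers under (1.2).

* **The case $\alpha=1$** (Theorem 4.2). If the Lévy measure is carried by a closed half-space with the origin on its boundary, then $\mathfrak T=[0,\infty)$. For every other semi-stable process, $\mathfrak T=[0,d-1]$.

* **Stable processes with $1<\alpha<2$** (Theorem 4.1). Let $S=R_1\xi_1+\dots+R_d\xi_d$, where all the variables are independent, the $\xi_i$ follow the normalized spectral measure, and the $R_i>0$ have density proportional to $\min(1,r^{-1-\alpha})$. Put
$$
\kappa=\kappa(\eta)=\max\Big\{0,\frac{\alpha\eta-d+1}{\alpha-1}\Big\}.
\tag{1.3}
$$
Then
$$
\eta\in\mathfrak T\iff E\big[(1+\langle S,\theta\rangle^+)^{\kappa};\ \operatorname{dist}(S,\mathbb R\theta)\le1\big]<\infty.
\tag{1.4}
$$

* **Semi-stable processes with $1<\alpha<2$** (Theorem 4.1). A similar test holds with a compound Poisson sum in place of $S$. This test is less explicit than (1.4), but Example 4.4 shows that no fixed number of jumps would suffice.

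We evaluate the tests in closed form for all planar stable processes, and for all semi-stable processes with finitely many possible jumps up to scaling.

The main general result behind (1.4) is Theorem 3.1. It states that, up to constants and at every point, a stable density is produced by configurations with at most $d$ large jumps. The splitting into small and large jumps is standard. The importance of the number of spectral directions needed to represent a point was recognized in [4, 12]. The new step is an inequality between convolution powers, obtained by turning the exchange argument in the classical proof of Carathéodory's theorem into a change of variables.

Theorem 3.1 also gives a necessary and sufficient condition for the existence of conditional moments of stable vectors, in every dimension and of every order (Corollary 3.3). For earlier results, which mostly concern the bivariate case, see Samorodnitsky and Taqqu [6, Chapter 5] and Cioczek-Georges and Taqqu [1, 2].

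Section 2 contains preliminaries. The results on stable densities are proved in Section 3. Last exit times and the examples are treated in Section 4. Three auxiliary lemmas are proved in the Appendix.

## 2. Preliminaries on semi-stable processes

We refer to Sato [7] for background. Throughout, $X$ is a Lévy process in $\mathbb R^d$ without Gaussian part, and its Lévy measure $\nu$ satisfies
$$
\nu(bB)=b^{-\alpha}\nu(B)\quad\text{for all Borel sets }B,
\tag{2.1}
$$
for some $b>1$ and $0<\alpha<2$. Such a process is called *$\alpha$-semi-stable*. We always assume that it is *nondegenerate*, meaning that $\operatorname{supp}\nu$ spans $\mathbb R^d$.

The process is *stable* if (2.1) holds for every $b>1$. In that case
$$
\nu(B)=\int\sigma(d\xi)\int_0^\infty 1_B(r\xi)\,r^{-1-\alpha}\,dr
$$
for a finite measure $\sigma$ on the unit sphere, called the spectral measure.

If $1<\alpha<2$, we set $\tau=EX_1$ and $Z_t=X_t-t\tau$. The Lévy–Khintchine formula gives
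$$
Z_{b^\alpha t}\stackrel d=bZ_t.
\tag{2.2}
$$
If $\alpha=1$, we set $\tau=(\log b)^{-1}\int_{1<|z|\le b}z\,\nu(dz)$, and the same formula gives
$$
X_{b^ns}\stackrel d=b^n\big(X_s+ns(\log b)\tau\big),\qquad n=0,1,\dots.
\tag{2.3}
$$

Let $\pi$ be any finite measure such that $\pi\le\nu$ and $\pi=\nu$ on $\{|z|>1\}$. Write $|\pi|$ for its total mass. We decompose
$$
X_s=Y_s+V_s,
$$
where $V$ is a compound Poisson process with Lévy measure $\pi$, and $Y$ is an independent Lévy process whose jumps have modulus at most one. Thus
$$
P(V_s\in\cdot)=e^{-s|\pi|}\sum_{n\ge0}\frac{s^n}{n!}\pi^{*n}.
\tag{2.4}
$$
In particular,
$$
P(V_s\in\cdot)\le e^{s_1|\pi|}P(V_{s_1}\in\cdot),\qquad s\le s_1.
\tag{2.5}
$$

By Lemma A.1, $Y_s$ has a bounded continuous density $q_s$. Hence $X_s$ has the continuous density $p_s(x)=Eq_s(x-V_s)$.

Fix $0<s_0<s_1$ and $N,\rho>0$. Lemma A.1 and (2.5) give, uniformly in $s\in[s_0,s_1]$ and $x\in\mathbb R^d$,
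$$
p_s(x)\le C\,Ee^{-N|x-V_{s_1}|},
\tag{2.6}
$$
and, if $\alpha\ge1$,
$$
p_s(x)\ge c\,P(|V_s-x|\le\rho).
\tag{2.7}
$$
Here and below, $c$ and $C$ are positive constants that may change from line to line. Since $V_s=0$ with positive probability, (2.7) shows that $p_s$ is bounded away from zero on each ball, uniformly in $s\in[s_0,s_1]$. When $\alpha>1$, these estimates also hold for the density of $Z_s$, which is a bounded translate of $p_s$.

Finally, for a unit vector $\theta$, write $x_\theta=\langle x,\theta\rangle$ and $x^\perp=x-x_\theta\theta$. For $\kappa\ge0$, define
$$
h_\kappa(x)=(1+x_\theta^+)^\kappa e^{-|x^\perp|}.
$$
This weight satisfies
$$
h_\kappa(x+y)\le e^{(\kappa+1)|y|}h_\kappa(x),\qquad h_\kappa(bx)\le b^\kappa h_\kappa(x).
\tag{2.8}
$$
Since $h_\kappa(r\theta)=(1+r^+)^\kappa$, the first inequality implies
$$
\int_{\mathbb R}(1+r^+)^\kappa e^{-(\kappa+2)|r\theta-x|}\,dr\le2h_\kappa(x).
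\tag{2.9}
$$

## 3. General results concerning stable densities

In this section $X$ is stable, with any index $0<\alpha<2$. We choose
$$
\pi(B)=\int\sigma(d\xi)\int_0^\infty1_B(r\xi)\,w(r)\,dr,\qquad w(r)=\min(1,r^{-1-\alpha}).
$$
The random vector $S=\sum_{i=1}^dR_i\xi_i$ from the Introduction then has law $|\pi|^{-d}\pi^{*d}$. We write $p=p_1$, $q=q_1$ and
$$
\Pi=\sum_{n=0}^d\pi^{*n}.
$$

**Theorem 3.1.** *Let $A=(d+1)2^{(1+\alpha)d}|\pi|$. Then*
$$
\pi^{*(d+1)}\le A\,\pi^{*d}
\tag{3.1}
$$
*as measures, and for every $x\in\mathbb R^d$,*
$$
\frac{e^{-|\pi|}}{d!}\,\Pi*q(x)\le p(x)\le e^A\,\Pi*q(x).
\tag{3.2}
$$
*Moreover, for every $N>0$ there are constants $c,C$ such that*
$$
c\,Ep(x-S)\le p(x)\le C\,Ee^{-N|x-S|},\qquad x\in\mathbb R^d.
\tag{3.3}
$$
*In particular, if $\alpha\ge1$, then $p(x)\ge c\,P(|S-x|\le1)$.*

**Proof.** *Step 1 (removing one jump).* Fix vectors $v_0,\dots,v_d\in\mathbb R^d$ and a Borel function $f\ge0$. Choose real numbers $a_0,\dots,a_d$, not all zero, with $\sum_i a_iv_i=0$.

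For each $j$ with $a_j\ne0$, let
$$
D_j=\Big\{r\in(0,\infty)^{d+1}:\ \frac{|a_i|}{|a_j|}\,r_j\le r_i\ \text{ for all }i\Big\}.
$$
These sets cover $(0,\infty)^{d+1}$, as one sees by choosing $j$ to minimize $r_j/|a_j|$. For $r\in D_j$, put
$$
r_i'=r_i-\frac{a_i}{a_j}\,r_j,\qquad i\ne j.
$$
Then
$$
0\le r_i'\le2r_i,\qquad \sum_{i\ne j}r_i'v_i=\sum_{i=0}^dr_iv_i.
$$
The function $w$ is nonincreasing and satisfies $w(r/2)\le2^{1+\alpha}w(r)$. Hence $w(r_i)\le2^{1+\alpha}w(r_i')$ for $i\ne j$.

The linear map $r\mapsto(r_j,(r_i')_{i\ne j})$ preserves Lebesgue measure. Changing variables and integrating out $r_j$, we obtain
$$
\int_{D_j}f\Big(\sum_ir_iv_i\Big)\prod_iw(r_i)\,dr
\le2^{(1+\alpha)d}\,\|w\|_1\int_{(0,\infty)^d}f\Big(\sum_{i\ne j}r_i'v_i\Big)\prod_{i\ne j}w(r_i')\,dr'.
$$
Thus the integral over all of $(0,\infty)^{d+1}$ is at most the sum of the right-hand sides over $j=0,\dots,d$. This bound no longer involves the numbers $a_i$. Integrating it against $\sigma(dv_0)\cdots\sigma(dv_d)$ and using $|\pi|=|\sigma|\,\|w\|_1$ gives (3.1).

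*Step 2 (summing the Poisson series).* By (3.1), $\pi^{*n}\le A^{n-d}\pi^{*d}$ for $n\ge d$. Therefore (2.4) yields
$$
\frac{e^{-|\pi|}}{d!}\,\Pi\le P(V_1\in\cdot)\le e^A\,\Pi.
\tag{3.4}
$$
Convolution with $q$ gives (3.2).

*Step 3 (proving (3.3)).* By (3.1) again, $\pi^{*d}*\Pi\le C\Pi$. Together with (3.2), this gives $\pi^{*d}*p\le Cp$, which is the lower bound in (3.3).

Next, suppose that $g>0$ satisfies $g(x+y)\le e^{M|y|}g(x)$ for some $M$ and all $x,y$. Since $\pi$ charges the unit ball, $\int g\,d\pi^{*n}\le C\int g\,d\pi^{*(n+1)}$. Thus (3.4) implies
$$
c\,Eg(S)\le Eg(V_1)\le C\,Eg(S),
\tag{3.5}
$$
with constants that depend on $g$ only through $M$. The upper bound in (3.3) follows from (2.6) and (3.5).

The last assertion holds because, for $\alpha\ge1$, $p$ is bounded away from zero on the unit ball. $\square$

**Remark.** The number $d$ in (3.2) cannot be lowered. If $\sigma$ is carried by the $d$ coordinate vectors, then $p(r,\dots,r)$ has order $r^{-d(1+\alpha)}$ as $r\to\infty$. The terms with fewer than $d$ jumps decay exponentially along this ray.

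For $\kappa\ge0$ and $\rho>0$, set
$$
J_\rho(\kappa)=E\big[(1+S_\theta^+)^\kappa;\ |S^\perp|\le\rho\big],\qquad J(\kappa)=J_1(\kappa).
$$

**Proposition 3.2.** *For every $\rho>0$, the quantities $J_\rho(\kappa)$, $Eh_\kappa(S)$ and $Eh_\kappa(V_1)$ are either all finite or all infinite.*

**Proof.** The last two are comparable by (2.8) and (3.5). Clearly $J_\rho(\kappa)\le e^\rho Eh_\kappa(S)$.

For $\lambda\ge1$, we have $\lambda w(\lambda r)\le\lambda w(r)$. So the law of $S/\lambda$ is at most $\lambda^d$ times the law of $S$, and
$$
J_{\lambda\rho}(\kappa)\le\lambda^{\kappa+d}J_\rho(\kappa).
$$
It follows that
$$
Eh_\kappa(S)\le\sum_{k\ge1}e^{-(k-1)\rho}k^{\kappa+d}J_\rho(\kappa)\le CJ_\rho(\kappa).\qquad\square
$$

**Corollary 3.3.** *Let $d\ge2$ and $y\perp\theta$. Suppose that $p$ does not vanish identically on the line $y+\mathbb R\theta$. Then, for every $\kappa\ge0$,*
$$
\int_{\mathbb R}(1+r^+)^\kappa p(y+r\theta)\,dr<\infty\iff J(\kappa)<\infty.
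$$
*In other words, the conditional moment of order $\kappa$ of $\langle X_1,\theta\rangle^+$, given $X_1^\perp=y$, is finite exactly when $J(\kappa)<\infty$.*

**Proof.** By (3.3) and (2.9), the integral is at most $C\,Eh_\kappa(S)$, where $C$ may depend on $y$.

Conversely, $p$ is bounded away from zero on a closed ball of some radius $2\rho$, centered at a point $x_0$ of the line. By (3.3),
$$
p(x_0+r\theta)\ge c\,P(|S-r\theta|\le2\rho).
$$
Integration against $(1+r^+)^\kappa\,dr$ shows that the integral in the statement is at least $cJ_\rho(\kappa)$. Proposition 3.2 completes the proof. $\square$

For absolute conditional moments, one applies the corollary to both $\theta$ and $-\theta$.

## 4. Application to last exit times

We return to a semi-stable process satisfying (1.2), and take $\theta=-\tau/|\tau|$. Put
$$
U_\eta(\rho)=\int_0^\infty t^\eta P(|X_t|<\rho)\,dt.
$$
The proofs below decide when $U_\eta(\rho)$ is finite. The answer does not depend on $\rho$, and $U_0(\rho)$ is always finite. By Lemma A.2, it follows that $\eta\in\mathfrak T$ if and only if $U_\eta(\rho)<\infty$.

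**Theorem 4.1.** *Assume (1.2) and $1<\alpha<2$. Let $\eta\ge0$, and let $\kappa$ be given by (1.3). Then*
$$
\eta\in\mathfrak T\iff Eh_\kappa(V_1)<\infty.
\tag{4.1}
$$
*If $X$ is stable, then*
$$
\eta\in\mathfrak T\iff J(\kappa)<\infty.
\tag{4.2}
$$

**Proof.** By Proposition 3.2, it suffices to prove (4.1).

*Step 1 (the test does not depend on time).* The variable $Y_s$ has all exponential moments. By (2.8), $Eh_\kappa(V_s)$ is therefore finite if and only if $Eh_\kappa(Z_s)$ is.

By (2.5), finiteness at time $s$ implies finiteness at all earlier times. By (2.2) and (2.8), it also implies finiteness at time $b^\alpha s$. So it holds for all $s>0$ or for none.

*Step 2 (rescaling).* Write $t\ge2$ as $t=b^{\alpha n}s$, where $n\ge0$ is an integer and $2\le s<2b^\alpha$. Put $r=|\tau|b^{(\alpha-1)n}s$. By (2.2),
$$
P(|X_t|<\rho)=b^{-nd}F_n(r),\qquad F_n(r):=b^{nd}P(|Z_s-r\theta|<\rho b^{-n}).
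$$
For fixed $n$, we have $dt=b^n\,dr/|\tau|$, and $r$ ranges over
$$
I_n=|\tau|b^{(\alpha-1)n}[2,2b^\alpha).
$$
These intervals cover $[2|\tau|,\infty)$ with bounded overlap.

Let $\kappa_0=(\alpha\eta-d+1)/(\alpha-1)$. On $I_n$, the factor $b^{n(\alpha\eta+1-d)}$ is comparable with $r^{\kappa_0}$. Hence
$$
U_\eta(\rho)<\infty\iff\sum_{n\ge0}\int_{I_n}r^{\kappa_0}F_n(r)\,dr<\infty.
\tag{4.3}
$$

*Step 3 (sufficiency).* By (2.6),
$$
F_n(r)\le C\,Ee^{-(\kappa+2)|r\theta-V_{2b^\alpha}|}.
$$
By (2.9), the sum in (4.3) is at most $C\,Eh_\kappa(V_{2b^\alpha})$. In view of Step 1, this proves sufficiency. Since $h_0\le1$, it also shows that both sides of (4.1) hold when $\kappa_0\le0$. This includes the case $\eta=0$.

*Step 4 (necessity).* Suppose that $\kappa=\kappa_0>0$ and that the sum in (4.3) is finite.

For $0<u\le1$, write $Z_s=Z_u+(Z_s-Z_u)$. Since $s-u\in[1,2b^\alpha]$, the density of the second summand is bounded away from zero on the ball of radius $2+\rho$, uniformly in $s$ and $u$. Therefore
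$$
F_n(r)\ge c\,P(|Z_u-r\theta|\le2),
$$
and so
$$
\sup_{0<u\le1}\int_{2|\tau|}^\infty r^\kappa P(|Z_u-r\theta|\le2)\,dr<\infty.
$$
If $|x^\perp|\le1$ and $x_\theta\le r\le x_\theta+1$, then $|x-r\theta|\le2$. By Fubini's theorem,
$$
\sup_{0<u\le1}E\big[(1+(Z_u)_\theta^+)^\kappa;\ |Z_u^\perp|\le1\big]<\infty.
$$
Taking $u=b^{-\alpha k}$ and using (2.2), we get
$$
E\big[(1+(Z_1)_\theta^+)^\kappa;\ |Z_1^\perp|\le b^k\big]\le Cb^{k\kappa},\qquad k\ge0.
$$
Thus
$$
Eh_\kappa(Z_1)\le C+C\sum_{k\ge1}e^{-b^{k-1}}b^{k\kappa}<\infty,
$$
and Step 1 finishes the proof. $\square$

The test (4.1) always holds for $\kappa<\alpha$, that is, for $\eta<(d-1)/\alpha+\alpha-1$, because $V_1$ has moments of all orders below $\alpha$.

When $\alpha=1$, only the support of $\nu$ matters. The first case of the next theorem is contained in [9]; we include its short proof.

**Theorem 4.2.** *Assume (1.2) and $\alpha=1$. If there is a unit vector $u$ such that $\langle u,z\rangle\ge0$ for all $z\in\operatorname{supp}\nu$, then $\mathfrak T=[0,\infty)$. Otherwise, $\mathfrak T=[0,d-1]$.*

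**Proof.** *Case 1 (such a vector $u$ exists).* The process $\langle u,X_t\rangle$ has no negative jumps. By (2.1) and nondegeneracy, its mean is $+\infty$. Hence
$$
Ee^{-\lambda\langle u,X_t\rangle}=e^{t\phi(\lambda)},
$$
where $\phi(\lambda)<0$ for small $\lambda>0$. For such a $\lambda$, we have $P(|X_t|<\rho)\le e^{\lambda\rho+t\phi(\lambda)}$. So $U_\eta(\rho)$ is finite for every $\eta$.

*Case 2 (no such vector exists).* Let $\pi$ be the restriction of $\nu$ to $\{|z|>1\}$, and put $\lambda=|\tau|\log b$. For $1\le s<b$, set
$$
F_n(s)=b^{nd}P(|X_s-ns\lambda\theta|<\rho b^{-n}).
$$
The substitution $t=b^ns$ and (2.3) give
$$
U_\eta(\rho)<\infty\iff\sum_{n\ge0}b^{n(\eta+1-d)}\int_1^bF_n(s)\,ds<\infty.
\tag{4.4}
$$

By (2.6), $F_n(s)\le C\,Ee^{-|ns\lambda\theta-V_b|}$. The sum $\sum_ne^{-|ns\lambda\theta-v|}$ is bounded uniformly in $v\in\mathbb R^d$ and $s\ge1$. Hence the series in (4.4) converges for $\eta\le d-1$.

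On the other hand, (2.7) and Lemma A.3 give
$$
F_n(s)\ge c\exp\{-C\log^2(n+2)\},
$$
uniformly in $s\in[1,b)$. Hence the series diverges for $\eta>d-1$. $\square$

We now evaluate the tests of Theorem 4.1 for two classes of processes. In both examples, $1<\alpha<2$ and $\kappa=\kappa(\eta)$.

**Example 4.3 (planar stable processes).** Let $d=2$ and let $X$ be stable. Identify a unit vector with its angle $\varphi\in(-\pi,\pi]$ from $\theta$. Let $K$ be the closed convex cone generated by $\operatorname{supp}\sigma$. Define
$$
g_\kappa(\varphi)=
\begin{cases}
1,&\kappa<\alpha,\\
\log(e/|\sin\varphi|),&\kappa=\alpha,\\
|\sin\varphi|^{\alpha-\kappa},&\kappa>\alpha,
\end{cases}
$$
with $g_\kappa(0)=\infty$ for $\kappa\ge\alpha$. We claim that $\eta\in\mathfrak T$ if and only if both of the following conditions hold:

* (a) $\int_{\cos\varphi>0}g_\kappa(\varphi)\,\sigma(d\varphi)<\infty$;
* (b) $\kappa<2\alpha+1$, or $\theta$ is not an interior point of $K$.

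*Necessity of (a).* Let $\varphi_i$ be the angle of $\xi_i$. Restrict the expectation defining $J_2(\kappa)$ to the event where $\cos\varphi_1\ge1/2$, $R_1|\sin\varphi_1|\le1$ and $R_2\le1$. Integration over $R_1$ gives
$$
J_2(\kappa)\ge c\int_{\cos\varphi\ge1/2}g_\kappa(\varphi)\,\sigma(d\varphi).
$$
On the remaining angles in (a), $g_\kappa$ is bounded.

*Necessity of (b).* Suppose that $\theta$ is interior to $K$. Then it is interior to the cone generated by finitely many points of $\operatorname{supp}\sigma$, and it stays in that cone when those points are slightly perturbed. By Carathéodory's theorem, there is a positive probability that
$$
\theta=a_1\xi_1+a_2\xi_2\quad\text{for some }a_1,a_2\ge0.
$$
Condition on such directions. For $r\ge1$, the event that $ra_i\le R_i\le ra_i+1/2$ for $i=1,2$ has probability at least $cr^{-2-2\alpha}$, and it implies $|S-r\theta|\le1$. Integration against $r^\kappa\,dr$ shows that $J(\kappa)=\infty$ for $\kappa\ge2\alpha+1$.

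*Sufficiency.* The event $S_\theta\le0$ contributes at most one to $J(\kappa)$. By symmetry, it remains to treat the event
$$
R_1\cos\varphi_1\ge S_\theta/2>0.
$$
On this event, $S_\theta\le2R_1$. Put $a=|\sin\varphi_1|$. Given $\varphi_1$, the part where $R_1a\le2$ contributes at most
$$
C\int_0^{2/a}(1+r)^\kappa w(r)\,dr\le Cg_\kappa(\varphi_1).
$$

If $R_1a>2$ and $|S^\perp|\le1$, then $\sin\varphi_1$ and $\sin\varphi_2$ have opposite signs, and $R_2|\sin\varphi_2|$ is within distance one of $R_1a$. Given $R_1$ and the directions, this has probability at most $C(R_1a)^{-1-\alpha}$. For $\kappa<2\alpha+1$, this part therefore contributes at most
$$
C\int_{2/a}^\infty r^{\kappa-1-\alpha}(ra)^{-1-\alpha}\,dr\le Ca^{\alpha-\kappa}\le Cg_\kappa(\varphi_1).
$$

Finally, suppose that $\theta$ is not interior to $K$. There is $u\ne0$ with $\langle u,z\rangle\ge0$ on $K$ and $\langle u,\theta\rangle\le0$. If $\langle u,\theta\rangle<0$, then $S_\theta$ is bounded above on $\{|S^\perp|\le1\}$. If $\langle u,\theta\rangle=0$, then opposite signs cannot occur, and the part where $R_1a>2$ is empty. In all cases, (a) and (b) give $J(\kappa)<\infty$. This proves the claim.

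As an illustration, let $\beta>0$ and
$$
\sigma(d\varphi)=\varphi^{\beta-1}\big(\log(1/\varphi)\big)^{-\gamma}\,d\varphi,\qquad 0<\varphi<1/2.
$$
Then $\mathfrak T$ has right endpoint $\big(1+(\alpha-1)(\alpha+\beta)\big)/\alpha$, and it contains this endpoint exactly when $\gamma>1$.

**Example 4.4 (discrete semi-stable processes).** Let $d\ge2$, and suppose that the restriction of $\nu$ to $\{1<|z|\le b\}$ has finite support. Let $n_*$ be the smallest number of atoms of $\nu$, repetitions allowed, whose sum is a positive multiple of $\theta$. Set $n_*=\infty$ if there is no such sum. We claim that
$$
\mathfrak T=\Big[0,\ \frac{d-1}{\alpha}+(\alpha-1)n_*\Big).
\tag{4.5}
$$
Let $\pi$ be the restriction of $\nu$ to $\{|z|>1\}$. By Theorem 4.1, we must show that $Eh_\kappa(V_1)<\infty$ exactly when $\kappa<\alpha n_*$.

Suppose that $n_*$ atoms sum to $a\theta$, where $a>0$. For all large $k$,
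$$
P(V_1=b^ka\theta)\ge cb^{-\alpha kn_*}.
$$
Hence $Eh_\kappa(V_1)=\infty$ for $\kappa\ge\alpha n_*$.

Conversely, choose a positive integer $m\le n_*$ with $\kappa<\alpha m$. We first show that every sum $W$ of fewer than $m$ atoms satisfies
$$
W_\theta\le C|W^\perp|.
\tag{4.6}
$$
Otherwise, there is a sequence of such sums with $W_\theta>0$ and $|W^\perp|/W_\theta\to0$. Choose one in which the number of terms is constant and as small as possible. Rescale each sum by a power of $b$ so that its largest term lies in $\{1<|z|\le b\}$.

Along a subsequence, each term is either constant or tends to zero, and at least one term is constant. If the constant terms have a nonzero sum, this sum is a positive multiple of $\theta$, contrary to the definition of $n_*$. If their sum is zero, they can be deleted, contrary to the choice of the sequence. This proves (4.6).

Now let $N$ be the number of jumps making up $V_1$. Let $M$ be the $m$-th largest of their moduli, with $M=0$ if $N<m$. Apply (4.6) to the sum of the $\min(N,m-1)$ largest jumps. This gives
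$$
(V_1)_\theta\le C|V_1^\perp|+CNM,
$$
and hence $h_\kappa(V_1)\le C(1+NM)^\kappa$. Moreover,
$$
P(M>y\mid N)\le CN^my^{-\alpha m},\qquad y\ge1.
$$
Since $N$ is Poisson and $\kappa<\alpha m$, we conclude that $Eh_\kappa(V_1)<\infty$. This proves (4.5).

**Remark.** Take $d=2$, $b=2$, $\tau=(-1,0)$ and $a>0$, and let
$$
\nu=\sum_{k\in\mathbb Z}2^{-\alpha k}\big(\delta_{2^k(1,1)}+\delta_{2^k(1,-a)}\big).
$$
If $a$ is irrational, then $n_*=\infty$. All moments of $L_\rho$ are then finite, although $\theta$ is interior to the cone generated by the jumps.

If $a=2^j-1$, then $n_*=j+1$. Indeed, a positive multiple of $2^j-1$ is not a sum of fewer than $j$ powers of two. To see this, reduce the exponents modulo $j$ and merge equal terms until all are distinct; all $j$ exponents must then occur. Conversely, the atom $(1,-a)$ and the atoms $2^i(1,1)$, $0\le i<j$, sum to a positive multiple of $\theta$.

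Thus, already in the plane, the number of jumps in (4.1) cannot be bounded. In contrast, for a stable process with the same two jump directions, Example 4.3 gives $\mathfrak T=[0,2\alpha-1)$ for every $a>0$.

## Appendix: Auxiliary results

The first lemma collects standard properties of the small jumps. Its assertion about positivity rests on a description of the support that goes back to Tortrat [11]. We give a direct proof.

**Lemma A.1.** *The variable $Y_s$ has a density $q_s(y)$ that is jointly continuous in $s>0$ and $y\in\mathbb R^d$. For every $N>0$, we have $q_s(y)\le Ce^{-N|y|}$, uniformly for $s$ in compact subsets of $(0,\infty)$. If $\alpha\ge1$, then $q_s(y)>0$ for all $s$ and $y$.*

**Proof.** The function
$$
\psi(\omega)=\int(1-\cos\langle\omega,z\rangle)\,\nu(dz)
$$
is continuous and satisfies $\psi(b\omega)=b^\alpha\psi(\omega)$. If $\psi(\omega)=0$, then $\cos\langle\omega,b^{-k}z\rangle=1$ for all $z\in\operatorname{supp}\nu$ and all $k$. By nondegeneracy, this forces $\omega=0$. Hence $\psi(\omega)\ge c|\omega|^\alpha$, and
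$$
|Ee^{i\langle\omega,Y_s\rangle}|\le e^{2s|\pi|-cs|\omega|^\alpha}.
$$
Fourier inversion gives joint continuity, and a bound on $\|q_s\|_\infty$ that is locally uniform in $s$. Since $q_s=q_{s/2}*q_{s/2}$,
$$
q_s(y)\le2\|q_{s/2}\|_\infty\,P(|Y_{s/2}|\ge|y|/2).
$$
The exponential bound follows, because a Lévy process with bounded jumps has all exponential moments, locally uniformly in time.

Now let $\alpha\ge1$. We show that $Y_s$ has full support. Put $\mu=s(\nu-\pi)$, and fix $y\in\mathbb R^d$ and $\delta>0$. Choose $\varepsilon>0$ with
$$
2\int_{|z|\le\varepsilon}|z|^2\,\mu(dz)<\delta^2.
$$
Write $Y_s=y_0+Y'+Y''$. Here $y_0$ is deterministic, $Y'$ is the sum of the jumps larger than $\varepsilon$, and $Y''$ is the compensated sum of the other jumps.

By (2.1) and nondegeneracy,
$$
\int_{|z|\le\varepsilon}|\langle u,z\rangle|\,\mu(dz)=\infty\quad\text{for every }u\ne0.
$$
Consider the vectors $\int zf(z)\,\mu(dz)$, where $|f|\le1/2$ and $f$ vanishes near zero and outside the ball of radius $\varepsilon$. They form a convex set that is contained in no half-space, so they fill $\mathbb R^d$. Choose $f$ for which the integral equals $y-y_0$.

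Replacing the jump intensity $\mu$ by $(1+f)\mu$ produces an equivalent probability measure. Under it, $Y''$ has mean $y-y_0$ and total variance less than $\delta^2$. Hence $P(|Y''-(y-y_0)|<\delta)>0$ under the original measure as well. Since $Y'$ is independent of $Y''$ and vanishes with positive probability, $P(|Y_s-y|<\delta)>0$.

It follows that the open set $\{q_{s/2}>0\}$ is dense. Therefore $q_s=q_{s/2}*q_{s/2}$ is positive everywhere. $\square$

The next lemma is a form of the criterion in [3, 8].

**Lemma A.2.** *If $U_0(2\rho)<\infty$, then for every $\eta>0$,*
$$
\frac{U_\eta(\rho)}{U_0(2\rho)}\le EL_\rho^\eta\le\frac{U_\eta(2\rho)}{U_0(\rho)}.
$$

**Proof.** Let $T=\inf\{s\ge t:|X_s|<\rho\}$. Then
$$
\{L_\rho>t\}\subset\{T<\infty\}\subset\{L_\rho\ge t\},
$$
and $|X_T|\le\rho$ on $\{T<\infty\}$. The strong Markov property at $T$ gives
$$
\int_t^\infty P(|X_s|<\rho)\,ds\le P(L_\rho\ge t)\,U_0(2\rho)
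$$
and
$$
P(L_\rho>t)\,U_0(\rho)\le\int_t^\infty P(|X_s|<2\rho)\,ds.
$$
Multiply both inequalities by $\eta t^{\eta-1}$ and integrate over $t>0$. $\square$

**Lemma A.3.** *Suppose that for every $x\ne0$ there is $z\in\operatorname{supp}\nu$ with $\langle x,z\rangle>0$. Then there is $\rho_0>0$ such that, uniformly in $x\in\mathbb R^d$ and $1\le s\le b$,*
$$
P(|V_s-x|\le\rho_0)\ge\exp\{-C\log^2(2+|x|)\}.
$$

**Proof.** We first find $\delta\in(0,1)$ such that
$$
\nu\{z:|y-z|\le(1-\delta)|y|\}\ge\delta|y|^{-\alpha},\qquad y\ne0.
\tag{A.1}
$$
By (2.1), it suffices to consider $1\le|y|\le b$. For such a $y$, choose $z\in\operatorname{supp}\nu$ with $\langle y,z\rangle>0$. After multiplying $z$ by a large negative power of $b$, we have $|y-z|<|y|$. This inequality persists, with a positive margin, on neighborhoods of $y$ and $z$. Compactness gives (A.1).

Put $\rho_0=1/\delta$. If $|y|>\rho_0$, the set in (A.1) lies in $\{|z|>1\}$, where $\nu=\pi$. Fix $x$, and let
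$$
\beta=\delta(2+|x|)^{-\alpha},\qquad G_\ell(y)=\sum_{k=0}^\ell\pi^{*k}\{v:|v-y|\le\rho_0\}.
$$
We show by induction on $\ell$ that
$$
G_\ell(y)\ge\beta^\ell\quad\text{whenever}\quad |y|\le\min\{|x|,\rho_0(1-\delta)^{-\ell}\}.
$$
If $|y|\le\rho_0$, the term $k=0$ already equals one. Otherwise $\ell\ge1$, and (A.1) and the induction hypothesis give
$$
G_\ell(y)\ge\int G_{\ell-1}(y-z)\,\pi(dz)\ge\beta\cdot\beta^{\ell-1}.
$$

Choose $\ell\le C\log(2+|x|)$ with $|x|\le\rho_0(1-\delta)^{-\ell}$. By (2.4),
$$
P(|V_s-x|\le\rho_0)\ge\frac{e^{-b|\pi|}}{\ell!}\,G_\ell(x)\ge\frac{e^{-b|\pi|}\beta^\ell}{\ell!},
$$
which proves the lemma. $\square$
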